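\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\def\club{\clubsuit}
\def\res{\upharpoonright}
\def\name{\mathring}
\def\PP{\mathbb{P}}
\def\dom{\mathsf{dom}}
\def\Lim{\mathsf{Lim}}
\def\ap{\mathsf{ap}}
\def\rec{\mathsf{rec}}

\begin{document}

\title{On the club principle and the Borel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the club principle is consistent with the Borel conjecture. The model is obtained by iterating Mathias forcing in a way that adds no Cohen reals, while every uncountable subset of $\omega_1$ in the extension contains an infinite set from the ground model.
\end{abstract}

\section{Introduction}

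Let $S \subseteq \Lim(\omega_1)$ be stationary. Ostaszewski's principle $\club_S$ \cite{Ost} asserts that one can choose cofinal sets $A_\delta \subseteq \delta$ of order type $\omega$, for $\delta \in S$, so that every uncountable subset of $\omega_1$ contains one of them. We write $\club$ for $\club_{\Lim(\omega_1)}$. Since $\club$ together with CH is equivalent to $\diamondsuit$, a basic problem is to determine how much $\club$ alone says about the reals. \\

Shelah \cite{Sh} proved that $\club$ is consistent with the failure of CH. The usual constructions of such models are of two kinds. Those of the first kind add Cohen reals. Among them are Shelah's collapse, the pseudo-products of Fuchino, Shelah and Soukup \cite{FSS}, the Hechler iterations of Garti and Shelah \cite{GS}, and the guided products with which Kumar and Shelah \cite{KS} separated asymptotic variants of $\club$. Those of the second kind are $\omega^\omega$-bounding. Here the main examples are the side-by-side Sacks model (Baumgartner, see \cite{Hr}) and the iterated Sacks model \cite[Corollary 6.14]{MHD}. For more on $\club$ and cardinal invariants, see \cite{Br}. \\

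Neither kind covers the constructions in which one adds dominating reals and avoids Cohen reals. The best known of these is Laver's proof \cite{La} of the consistency of the Borel conjecture, the statement that every strong measure zero set is countable. The closest earlier work is Mildenberger's paper \cite{Mi1} on iterations of Axiom A forcings, which announced a model of $\club \wedge \mathfrak{h} > \aleph_1$. The abstract of its revised version \cite{Mi2} omits this assertion and says that all the forcings considered are bounding. A bounding extension of a model of CH cannot satisfy the Borel conjecture, which implies $\mathfrak{b} > \aleph_1$ (see \cite{BJ}). Our main result is the following.

\begin{thm}
\label{main}
Assume CH. There is a proper $\aleph_2$-c.c.\ forcing with the Laver property that forces $\mathfrak{b} = 2^{\aleph_0} = \aleph_2$ and the following.
\begin{itemize}
\item[(1)] $\club_S$ holds for every stationary $S \subseteq \Lim(\omega_1)$.
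\item[(2)] Every strong measure zero set is countable.
\item[(3)] There are no rapid ultrafilters, and hence no Q-points.
\end{itemize}
\end{thm}

For each set of ordinals $I$ we define an iteration $\PP_I$ of Mathias forcing along $I$. Its conditions have countable domains. An extension may shrink the infinite parts at all coordinates and may do anything at new coordinates, but it may change only finitely many old stems. Most of the work goes into the next theorem, which needs no assumption on the ground model.

\begin{thm}
\label{iter}
Let $I$ be an infinite set of ordinals.
\begin{itemize}
\item[(1)] $\PP_I$ is proper and has the Laver property.
\item[(2)] Every uncountable subset of $\omega_1$ in $V^{\PP_I}$ has an infinite subset in $V$.
\item[(3)] If $I$ is uncountable, then $\PP_I$ forces $\club_S$ for every stationary $S \subseteq \Lim(\omega_1)$ in $V$.
\end{itemize}
\end{thm}

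Section 2 introduces the forcing. In Section 3 we prove a Galvin--Prikry theorem for it, from which Theorem \ref{iter}(1) is derived in Section 4. Section 5 contains the central argument, which gives parts (2) and (3). Theorem \ref{main} is proved in Section 6. \\

Several ingredients come from elsewhere. Restricting the changes at old coordinates while leaving new ones free is an idea of \cite{FSS}, where a generically added $\club$-sequence also appears. Allowing pure extensions everywhere and other extensions finitely often goes back to Magidor \cite{Ma}, and the limit case in Section 3 is modeled on the proof of the Prikry property for his iteration (see \cite{Gi}). Presenting conditions by Borel sets is familiar from countable support iterations (see \cite{Za}). Building an infinite ground model subset during a fusion is Baumgartner's method for Sacks forcing \cite{Hr}. \\

\textbf{On notation}: As in \cite{KS}, $p \leq q$ means that $q$ is the stronger condition. $\Lim(\omega_1)$ is the set of countable limit ordinals. For $A \subseteq \omega$, $A(0) < A(1) < \dots$ lists $A$ and $A^{<k} = \{A(i) : i < k\}$. A Mathias pair $(s, A)$ consists of a finite $s \subseteq \omega$ and an infinite $A \subseteq \omega$ lying above $s$. We call $s$ its stem and put $[s, A] = \{z \in [\omega]^\omega : s \subseteq z \subseteq s \cup A\}$. For a countable set of ordinals $a$, $\Omega_a$ is the Polish space $([\omega]^\omega)^a$. When $a \subseteq b$, sets and functions on $\Omega_a$ are also regarded, via restriction, as sets and functions on $\Omega_b$. An extension $W' \supseteq W$ has the Laver property if for every $f \in \omega^\omega \cap W'$ bounded by a function in $W$, there is $\langle S_n : n < \omega \rangle \in W$ with $|S_n| \leq 2^n$ and $f(n) \in S_n$ for all $n$.

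\section{Conditions}

\begin{defn}
\label{cond}
A condition $p$ consists of a countable set of ordinals $a = \dom(p)$ and, for each $\xi \in a$, a Borel map $x \mapsto (s^p_\xi(x), A^p_\xi(x))$ from $\Omega_{a \cap \xi}$ to the set of Mathias pairs. Its body is
$$[p] = \{x \in \Omega_a : (\forall \xi \in a)(x_\xi \in [s^p_\xi(x), A^p_\xi(x)])\}.$$
Define $p \leq q$ iff the following hold.
\begin{itemize}
\item[(a)] $\dom(p) \subseteq \dom(q)$ and $[q] \subseteq [p]$.
\item[(b)] $\ap(p, q) = \{\xi \in \dom(p) : (\exists x \in [q])(s^q_\xi(x) \neq s^p_\xi(x))\}$ is finite.
\end{itemize}
If moreover $\ap(p, q) = \emptyset$, then $q$ is a pure extension of $p$. $\PP_I$ is the set of conditions whose domain is contained in $I$.
\end{defn}

The restriction $p \res \beta$ has the obvious meaning. Every $x \in [p \res \xi]$ extends to a member of $[p]$, with any prescribed value from $[s^p_\xi(x), A^p_\xi(x)]$ at $\xi$. So bodies are nonempty. Also, if $p \leq q$, $\xi \in \dom(p)$ and $x \in [q \res \xi]$, then
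$$s^p_\xi(x) \subseteq s^q_\xi(x) \subseteq s^p_\xi(x) \cup A^p_\xi(x) \quad \text{and} \quad A^q_\xi(x) \subseteq A^p_\xi(x).$$
If $w \geq p \res \beta$ and $\dom(w) \subseteq \beta$, then $w^\frown p$ denotes the extension of $p$ that agrees with $w$ below $\beta$ and with $p$ elsewhere.

\begin{defn}
A height for $p$ is a sequence $h$ of Borel functions $h_\xi : \Omega_{\dom(p) \cap \xi} \to \omega$, for $\xi \in \dom(p)$, all but finitely many of which are identically zero. We put $h_\xi = 0$ at all other coordinates.
\begin{itemize}
\item[(i)] $p \leq_h q$ means that $q$ is a pure extension of $p$ and, for all $\xi \in \dom(p)$ and $x \in [q]$, the sets $A^p_\xi(x)$ and $A^q_\xi(x)$ have the same first $h_\xi(x)$ elements.
\item[(ii)] The record $\rec^p_h(x)$ is the sequence whose entry at $\xi$ is $\{i < h_\xi(x) : A^p_\xi(x)(i) \in x_\xi\}$.
\item[(iii)] The letter $\eta$ is reserved for heights consisting of constant functions, and $|\eta| = \sum_\xi \eta_\xi$. Given a sequence $\sigma$ of sets $\sigma_\xi \subseteq \eta_\xi$, obtain $p^{\eta, \sigma}$ from $p$ by adding $\{A^p_\xi(x)(i) : i \in \sigma_\xi\}$ to $s^p_\xi(x)$ and deleting the first $\eta_\xi$ elements of $A^p_\xi(x)$. These are the $\eta$-leaves of $p$.
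\end{itemize}
\end{defn}

There are $2^{|\eta|}$ leaves. They extend $p$, and $[p^{\eta, \sigma}] = \{x \in [p] : \rec^p_\eta(x) = \sigma\}$. If $p \leq_h q$, then $\rec^p_h$ and $\rec^q_h$ agree on $[q]$. If $p \leq_\eta q$, then $q^{\eta, \sigma}$ is a pure extension of $p^{\eta, \sigma}$.

\begin{lem}
\label{fusion}
Suppose $p_n \leq_{h^n} p_{n+1}$ for $n < \omega$, and let $a = \bigcup_n \dom(p_n)$. Suppose that $\langle h^n_\xi(x) : n < \omega \rangle$ is nondecreasing and unbounded whenever $\xi \in a$ and $x \in \bigcap_n [p_n \res \xi]$. Then there is $q$ with domain $a$ such that $p_n \leq_{h^n} q$ for all $n$.
\end{lem}

Proof of Lemma \ref{fusion}: For such $\xi$ and $x$, let $s^q_\xi(x)$ be the common value of the stems $s^{p_n}_\xi(x)$ and let $A^q_\xi(x)$ be the intersection of the sets $A^{p_n}_\xi(x)$, over all $n$ with $\xi \in \dom(p_n)$. The intersection contains the first $h^n_\xi(x)$ elements of $A^{p_n}_\xi(x)$, so it is infinite. At other points $x$ use $(\emptyset, \omega)$. Induction on $\xi$ gives $[q \res \xi] = \bigcap_n [p_n \res \xi]$, and the lemma follows. \qed

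\begin{defn}
\label{amal}
Suppose $p \leq w$ and $h$ is a height for $p$. The condition $p \oplus_h w$ has domain $\dom(w)$ and agrees with $w$ at the coordinates outside $\dom(p)$. For $\xi \in \dom(p)$, its value at $x$ is
$$\big(s^p_\xi(x),\ A^p_\xi(x)^{<h_\xi(x)} \cup A^w_\xi(x)\big)$$
if $x \in [w \res \xi]$, and is $(s^p_\xi(x), A^p_\xi(x))$ otherwise.
\end{defn}

Clearly $p \leq_h p \oplus_h w$.

\begin{lem}
\label{step}
Suppose $p \in \PP_I$, $\eta$ is a height for $p$ and $D \subseteq \PP_I$ is closed under pure extensions. There is $q \geq_\eta p$ in $\PP_I$ such that every $\eta$-leaf of $q$ with a pure extension in $D$ belongs to $D$.
\end{lem}

Proof of Lemma \ref{step}: Suppose $w \in D$ is a pure extension of $p^{\eta, \sigma}$. For every $\xi$, the conditions $(p \oplus_\eta w)^{\eta, \sigma}$ and $w$ take the same value at each point of $[w \res \xi]$. So the former is a pure extension of $w$ and lies in $D$. Replace $p$ by $p \oplus_\eta w$, and treat the finitely many $\sigma$ in this way one after another. \qed

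\begin{lem}
\label{prep}
Suppose $p \in \PP_I$, $\eta$ is a height for $p$ and each $D_k \subseteq \PP_I$, for $k < \omega$, is closed under pure extensions. There are $p_n, q \in \PP_I$ and heights $\eta^n$ such that the following hold.
\begin{itemize}
\item[(a)] $p_0 = p$, $\eta^0 = \eta$, $p_n \leq_{\eta^n} p_{n+1} \leq_{\eta^n} q$ and $|\eta^n| \leq |\eta| + n$.
\item[(b)] For each $\xi \in \dom(q)$, $\langle \eta^n_\xi : n < \omega \rangle$ is nondecreasing and unbounded.
\item[(c)] If $k \leq n$ and $q^{\eta^n, \sigma}$ has a pure extension in $D_k$, then $p_{n+1}^{\eta^n, \sigma}$ and $q^{\eta^n, \sigma}$ belong to $D_k$.
\end{itemize}
If $I$, $p$ and each $D_k$ belong to a countable $M \prec H(\theta)$, with $\theta$ large, we can choose every $p_n$ in $M$.
\end{lem}

Proof of Lemma \ref{prep}: Get $p_{n+1}$ by applying Lemma \ref{step} to $D_0, \dots, D_n$. Get $\eta^{n+1}$ by raising $\eta^n$ by one at a single coordinate, arranging that each coordinate that ever appears is raised infinitely often. Then use Lemma \ref{fusion}. \qed

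\section{A partition theorem}

The Galvin--Prikry theorem \cite{GP} says that for every Borel $B \subseteq [\omega]^\omega$ and Mathias pair $(s, A)$, there is an infinite $A' \subseteq A$ such that $[s, A']$ is contained in $B$ or disjoint from $B$. Call a condition homogeneous for a set $B$ if its body is contained in $B$ or disjoint from $B$.

\begin{thm}
\label{GP}
Suppose $\dom(p) = a$ and $B \subseteq \Omega_a$ is Borel. Then $p$ has a pure extension with domain $a$ that is homogeneous for $B$.
\end{thm}

The proof is by induction on the order type of $a$, and it uses forcing with shorter iterations. So in Lemmas \ref{basic} and \ref{generic} we assume that Theorem \ref{GP} holds for all countable $a \subseteq I$. Once the induction is finished, these lemmas hold for every $I$.

\begin{lem}
\label{basic}
Let $p \in \PP_I$ have domain $a$ and let $\eta$ be a height for $p$.
\begin{itemize}
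\item[(1)] For every Borel $B \subseteq \Omega_a$, there is $q \geq_\eta p$ with domain $a$ all of whose $\eta$-leaves are homogeneous for $B$.
\item[(2)] If Borel sets $B_k \subseteq \Omega_a$, for $k < \omega$, cover $[p]$, then $[q] \subseteq B_k$ for some $k$ and some $q \geq p$ with domain $a$.
\item[(3)] If the set $D_k$ in Lemma \ref{prep} is dense open, then the leaves $q^{\eta^n, \sigma}$, for $n \geq k$, that lie in $D_k$ form a predense set above $q$. Consequently $\PP_I$ is proper.
\item[(4)] If $D \subseteq \PP_a$ is dense above $p$, then there are $q \geq_\eta p$ in $\PP_a$ and a countable $E \subseteq D$ such that $E$ is predense above $q$ and $[q] \subseteq \bigcup_{w \in E} [w]$.
\end{itemize}
\end{lem}

Proof of Lemma \ref{basic}: For (1), use Lemma \ref{step} in $\PP_a$. For (2), use Lemma \ref{prep} in $\PP_a$ to get an extension whose $\eta^k$-leaves are homogeneous for $B_k$, for every $k$. Pick a point $x$ in its body and $k$ with $x \in B_k$. The $\eta^k$-leaf whose body contains $x$ is as required. \\

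For (3), let $r \geq q$ belong to $D_k$. For $\xi \in \dom(q)$ and $x \in [r]$, put
$$J_\xi(x) = \{i : A^q_\xi(x)(i) \in s^r_\xi(x)\}.$$
This is a finite set depending only on $x \res \xi$, and it is empty unless $\xi \in \ap(q, r)$. If some $J_\xi$ is not constant, take the largest such $\xi$. By (2), we can make $J_\xi$ constant by extending $r \res \xi$ and keeping the rest of $r$. Repeat this. The ordinals $\xi$ decrease, so after finitely many steps all the $J_\xi$ are constant. Choose $n \geq k$ with $J_\xi \subseteq \eta^n_\xi$ for all $\xi$, and delete the first $\eta^n_\xi$ elements of $A^q_\xi(x)$ from $A^r_\xi(x)$. The result extends $r$ and purely extends $q^{\eta^n, J}$. So this leaf is compatible with $r$, and it lies in $D_k$ by Lemma \ref{prep}(c). For properness, let the $D_k$ list the dense open sets in $M$ and choose each $p_n$ in $M$. The leaf just found extends $p_{n+1}^{\eta^n, J} \in D_k \cap M$, so $q$ is $M$-generic. \\

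For (4), apply (3) in $\PP_a$ to the set of conditions that extend a member of $D$ or are incompatible with $p$. This gives $q \geq_\eta p$ and a countable $E \subseteq D$ that is predense above $q$. By (1), we may assume that the $\eta$-leaves of $q$ are homogeneous for $\bigcup_{w \in E} [w]$. By predensity, none of their bodies is disjoint from this set. \qed

\begin{lem}
\label{generic}
Let $G$ be $\PP_I$-generic over $V$. There is $g = \langle g_\xi : \xi \in I \rangle$ in $V[G]$, with each $g_\xi \in [\omega]^\omega$, such that the following hold. Here $a \in V$ ranges over countable subsets of $I$, and all sets and functions on $\Omega_a$ are coded in $V$.
\begin{itemize}
\item[(1)] For Borel $B \subseteq \Omega_a$, we have $g \in B$ iff there is $p \in G$ with $a \subseteq \dom(p)$ and $[p] \subseteq B$.
\item[(2)] Suppose $p \in G$, $\dom(w) = \dom(p)$ and, for all but finitely many $\xi$, $s^p_\xi = s^w_\xi$ on $[p] \cap [w]$. If $g \in [w]$, then $w \in G$.
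\item[(3)] Every member of $\omega^\omega \cap V[G]$ is $F(g)$ for some $a$ and some Borel $F : \Omega_a \to \omega^\omega$.
\item[(4)] If $C \subseteq \Omega_a$ is coanalytic and $g \in C$, then $[p] \subseteq C$ for some $p \in G$.
\end{itemize}
\end{lem}

Proof of Lemma \ref{generic}: Put $k \in g_\xi$ iff there is $p \in G$ such that $\xi \in \dom(p)$ and $k \in x_\xi$ for all $x \in [p]$. The equivalence in (1) follows for Borel subsets of $\mathcal{P}(\omega)^a$ by induction on their codes, using Theorem \ref{GP} for complements and Lemma \ref{basic}(2) for unions. Applying it to $\Omega_a$ shows that each $g_\xi$ is infinite. \\

For (2), use (1) to find $u \geq p$ in $G$ with $[u] \subseteq [w]$. Then $w \leq u$. \\

For (3), let $\name{y}$ be a name for a member of $\omega^\omega$ and let $D_k$ be the set of conditions deciding $\name{y}(k)$. By density, $G$ contains some $q$ as in Lemma \ref{prep}. List the countably many leaves $q^{\eta^n, \sigma}$ in $D_k$. Let $F(x)(k)$ be the value decided by the first of these whose body contains $x$, or $0$ if there is none. By Lemma \ref{basic}(3), one of these bodies contains $g$. By (2), each leaf whose body contains $g$ is in $G$. So $F(g) = \name{y}[G]$. \\

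For (4), take a continuous assignment of trees $x \mapsto T_x$ such that $x \in C$ iff $T_x$ is well founded. As $\omega_1$ is preserved, $T_g$ has rank $\rho < \omega_1^V$. Apply (1) to the Borel set of all $x$ for which $T_x$ is well founded of rank $\rho$. \qed \\

We write $\name{g}$ for the canonical name of this sequence. \\

Proof of Theorem \ref{GP}: The case $a = \emptyset$ is trivial. By the inductive hypothesis, Lemmas \ref{basic} and \ref{generic} apply to every proper initial segment of $a$. \\

\textbf{Case 1}: $a$ has a largest element $\xi$. Put $b = a \cap \xi$. For $x \in \Omega_b$, let $R(x, A)$ say that $A$ is an infinite subset of $A^p_\xi(x)$ and $[s^p_\xi(x), A]$ is contained in or disjoint from the section $B_x$. This relation is coanalytic. In any extension by $\PP_b$, the Galvin--Prikry theorem gives $A$ with $R(g, A)$. By Lemma \ref{generic}(3) and (4), there are therefore densely many $w \in \PP_b$ for which some Borel function $F_w$ satisfies $R(x, F_w(x))$ for all $x \in [w]$. \\

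By Lemma \ref{basic}(4), the bodies of countably many such $w$ cover the body of a pure extension $v$ of $p \res \xi$. Patching the functions $F_w$ together, we get a Borel $F$ with $R(x, F(x))$ for all $x \in [v]$. Extend $v$ purely to be homogeneous for $\{x \in [v] : s^p_\xi(x) \cup F(x) \in B_x\}$. Appending the pair $(s^p_\xi(x), F(x))$ at $\xi$, for $x \in [v]$, gives the required condition. \\

\textbf{Case 2}: $a$ has no largest element. All extensions of $p$ below have domain $a$. Call a subset of $\Omega_a$ bounded if membership in it depends only on a proper initial segment of the coordinates.

\begin{claim}
\label{open}
The conclusion of Theorem \ref{GP} holds if $B = \bigcup_n B_n$ where each $B_n$ is a bounded Borel set.
\end{claim}

Proof of Claim \ref{open}: Assume that no pure extension of $p$ has its body inside $B$. Say that $u \geq p$ rejects at $\beta$ if there is no $z \geq u$ with $\ap(u, z) \subseteq \beta$ and $[z] \subseteq B$. Choose an increasing cofinal sequence $\langle \beta_n : n < \omega \rangle$ in $a$ such that $\beta_0 = \min(a)$ and $B_n$ depends only on coordinates below $\beta_{n+1}$. Choose heights $\eta^n$, vanishing outside $\beta_n$, that are nondecreasing and unbounded at each coordinate of $a$. We construct $p = p_0 \leq_{\eta^0} p_1 \leq_{\eta^1} \dots$ such that $p_n$ rejects at $\beta_n$ and $[p_{n+1}] \cap B_n = \emptyset$. Lemma \ref{fusion} then gives a pure extension of $p$ whose body misses $B$. \\

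By assumption $p_0$ rejects at $\beta_0$. Given $p_n$, put $\beta = \beta_{n+1}$. Call $w \geq p_n \res \beta$ in $\PP_{a \cap \beta}$ positive if there is $z_w \geq p_n$ such that
$$z_w \res \beta = w, \qquad \ap(p_n, z_w) \subseteq \beta, \qquad [z_w] \subseteq B.$$
Extensions of positive conditions are positive. Apply Lemma \ref{basic}(4) to the set of $w \geq p_n \res \beta$ that are either positive or have no positive extension. We get $v \geq_{\eta^n} p_n \res \beta$ and a countable set $E$ of such conditions that is predense above $v$. Let $C$ be the union of the bodies of the positive members of $E$. By Lemma \ref{basic}(1), we may assume that the $\eta^n$-leaves of $v$ are homogeneous for $C \cup B_n$. \\

Suppose that one of these leaves $\ell$ satisfies $[\ell] \subseteq C \cup B_n$. Define $z$ with $z \res \beta = \ell$ as follows. Above a point of $C$, use the functions of $z_w$, where $w$ is the first positive member of $E$ whose body contains that point. Above other points use the functions of $p_n$. Then $z \geq p_n$, $\ap(p_n, z) \subseteq \beta_n$ and $[z] \subseteq B$, which is impossible as $p_n$ rejects at $\beta_n$. Hence $[v]$ is disjoint from $C \cup B_n$. \\

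Put $p_{n+1} = v^\frown p_n$. Suppose $z$ witnesses that $p_{n+1}$ does not reject at $\beta$. Then $z \res \beta$ is a positive extension of $v$. It is compatible with some $w \in E$, and this $w$ must be positive. So $[v]$ meets $C$, a contradiction. \qed \\

Let $\mathcal{R}$ be the family of Borel subsets of $\Omega_a$ for which the conclusion holds for every $p$. It is closed under complements and contains the bounded Borel sets, which generate the Borel $\sigma$-algebra. Suppose $B_k \in \mathcal{R}$ for $k < \omega$. By Lemma \ref{prep}, any $p$ has a pure extension $q$ whose $\eta^k$-leaves are homogeneous for $B_k$, for all $k$. On $[q]$, membership in $B_k$ depends only on $\rec^q_{\eta^k}$, so $B_k$ agrees there with a bounded Borel set. By Claim \ref{open}, $q$ has a pure extension that is homogeneous for $\bigcup_k B_k$. Thus $\mathcal{R}$ is a $\sigma$-algebra, and Theorem \ref{GP} is proved. \qed

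\section{Long iterations}

Proof of Theorem \ref{iter}(1): Properness is Lemma \ref{basic}(3). Suppose $p$ forces that $\name{f} \in \omega^\omega$ is bounded by $e \in \omega^\omega \cap V$. By Lemma \ref{generic}(3), after extending $p$ we have $p \Vdash \name{f} = F(\name{g})$, where $F$ is a Borel function on $\Omega_{\dom(p)}$ whose values are bounded by $e$. Let $D_n$ be the set of extensions of $p$ on whose body $F(x)(n)$ is constant. By finitely many applications of Theorem \ref{GP}, every extension of $p$ has a pure extension in $D_n$. Apply Lemma \ref{prep} with $\eta = 0$ to get $q$. All $\eta^n$-leaves of $q$ lie in $D_n$, so $F(x)(n)$ takes at most $2^n$ values on $[q]$. By Lemma \ref{generic}(1), $q$ forces that $\name{f}(n)$ is one of them. \qed

\begin{lem}
\label{factor}
For every $\beta$, $\PP_I$ embeds densely in $\PP_{I \cap \beta} \star \name{\PP}_{I \setminus \beta}$, where the second factor is defined in the extension by the first.
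\end{lem}

Proof of Lemma \ref{factor}: For $x \in \Omega_{\dom(p) \cap \beta}$, let $p/x$ be the condition with domain $\dom(p) \setminus \beta$ obtained by substituting $x$ in the functions of $p$. Put $\pi(p) = (p \res \beta, p/\name{g})$. Once a finite set containing $\ap(p, q)$ is specified, the relation $p \leq q$ is a coanalytic statement. So $\pi$ preserves order, by absoluteness. \\

Let $(u, \name{t})$ be a condition in the two step iteration. By properness, after extending it we may assume that $\name{t}$ has a fixed domain in $V$ and that all the sets $\{y : k \in s^{\name{t}}_\xi(y)\}$ and $\{y : k \in A^{\name{t}}_\xi(y)\}$ are $\mathbf{\Sigma}^0_\rho$ for a fixed $\rho < \omega_1$. Using universal $\mathbf{\Sigma}^0_\rho$ sets, parametrize such families of sets as $t_z$, for $z \in \omega^\omega$. The set of $z$ for which $t_z$ describes a condition is coanalytic. By Lemma \ref{generic}(3) and (4), we can extend $u$ and find a Borel $F$ such that $u \Vdash \name{t} = t_{F(\name{g})}$ and $t_{F(x)}$ describes a condition for every $x \in [u]$. Define $p$ by $p \res \beta = u$ and $p/x = t_{F(x)}$ for $x \in [u]$, using the pairs $(\emptyset, \omega)$ above other points. Then $\pi(p)$ extends $(u, \name{t})$, so the range of $\pi$ is dense. \\

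Finally, suppose $\pi(p)$ and $\pi(q)$ are compatible, and choose $w$ such that $\pi(w)$ extends both. Extend $w \res \beta$ to decide the finite sets $\ap(p/\name{g}, w/\name{g})$ and $\ap(q/\name{g}, w/\name{g})$. By Lemma \ref{generic}(4), we can extend it further so that, for every $x \in [w \res \beta]$, $w/x$ extends $p/x$ and $q/x$ and changes their stems only within these finite sets. Then $w$ extends $p$ and $q$. \qed \\

Since $\PP_{\{\beta\}}$ is equivalent to Mathias forcing, $g_\beta$ is a Mathias real over $V[G \cap \PP_{I \cap \beta}]$ for every $\beta \in I$.

\begin{lem}
\label{cc}
Assume CH. Then $\PP_{\omega_2}$ is $\aleph_2$-c.c.\ and forces $\mathfrak{b} = 2^{\aleph_0} = \aleph_2$. For $\beta < \omega_2$, $\PP_\beta$ forces CH.
\end{lem}

Proof of Lemma \ref{cc}: Let $\langle p_\alpha : \alpha < \omega_2 \rangle$ be conditions. By Fodor's lemma there is $\beta < \omega_2$ such that $\dom(p_\alpha) \cap \alpha \subseteq \beta$ for $\aleph_2$ many $\alpha$ of cofinality $\omega_1$. As $|\PP_\beta| \leq \aleph_1$, there are two of these, $\alpha < \alpha'$, with $p_\alpha \res \alpha = p_{\alpha'} \res \alpha'$ and $\dom(p_\alpha) \subseteq \alpha'$. The union of $p_\alpha$ and $p_{\alpha'}$ extends both. The upper bounds on the continuum follow from Lemma \ref{generic}(3) by counting Borel functions. Any $\aleph_1$ reals of the final model lie in the extension by some $\PP_\beta$ with $\beta < \omega_2$, so the enumeration of $g_\beta$ dominates them. \qed

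\section{Ground model subsets}

\begin{thm}
\label{guess}
Suppose $I$ is infinite and $p_\star \Vdash_{\PP_I} \name{X} \in [\omega_1]^{\aleph_1}$. There is $p \geq p_\star$ with the following property. Let $\theta$ be large, let $M \prec H(\theta)$ be countable with $I, p, \name{X} \in M$, and let $\delta = M \cap \omega_1$. Then there are $t \geq p$ with $\dom(t) \subseteq M$ and a cofinal $L \subseteq \delta$ of order type $\omega$ such that $t \Vdash L \subseteq \name{X}$.
\end{thm}

The proof uses two fusions. In the first, whose steps take place in $M$, we consider each set of possible records at stage $m$ and try to find one large ordinal that all these records put into $\name{X}$. We then force an ordinal $\alpha \geq \delta$ into $\name{X}$. The second fusion uses $\alpha$ to show that enough of the attempts succeeded.

\begin{lem}
\label{large}
There is $p \geq p_\star$ such that for every pure extension $u$ of $p$, the set
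$$X(u) = \{\alpha : \text{some pure extension of } u \text{ forces } \alpha \in \name{X}\}$$
is uncountable.
\end{lem}

Proof of Lemma \ref{large}: The set $D$ of all $u \geq p_\star$ with $X(u)$ countable is closed under pure extensions. If the lemma fails, then every extension of $p_\star$ has a pure extension in $D$. By Lemma \ref{prep}, there is $q \geq p_\star$ all of whose leaves $q^{\eta^n, \sigma}$ lie in $D$. Choose $r \geq q$ and $\alpha$ outside all the sets $X(q^{\eta^n, \sigma})$ such that $r \Vdash \alpha \in \name{X}$. As shown in the proof of Lemma \ref{basic}(3), some extension of $r$ is a pure extension of one of these leaves. This contradicts the choice of $\alpha$. \qed \\

Proof of Theorem \ref{guess}: Take $p$ from Lemma \ref{large} and let $M$, $\delta$ be given. List $a = M \cap I$ without repetition as $\{\xi_j : j < \omega\}$. Let $\langle \delta_m : m < \omega \rangle$ be increasing and cofinal in $\delta$. \\

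\textbf{Step 1: The first fusion.} We construct conditions $p_m \in M$ with $p_0 = p$ and $\{\xi_j : j < m\} \subseteq \dom(p_m)$. Given $p_m$, define a height $h^m$ and its record $\sigma^m = \rec^{p_m}_{h^m}$ as follows. The height vanishes outside $\{\xi_j : j < m\}$, and we write $h^m_j$, $\sigma^m_j$ for the entries at $\xi_j$. For $j < m$, proceeding in the increasing order of the ordinals $\xi_j$, let $h^m_j(x)$ be the largest $k \leq m - j$ such that either $k = 0$ or
\begin{equation}
\label{wait}
|\sigma^m_l(x)| \geq j + k \quad \text{for all } l < j + k \text{ with } \xi_l < \xi_j,
\end{equation}
and let $\sigma^m_j(x) = \{i < h^m_j(x) : A^{p_m}_{\xi_j}(x)(i) \in x_{\xi_j}\}$. Thus the height at a coordinate grows only after many points have been recorded at lower coordinates. These functions are Borel and belong to $M$, and $\sigma^m$ takes values in the finite set $\mathcal{P}(m)^m$. \\

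Go through the sets $\Gamma \subseteq \mathcal{P}(m)^m$ one at a time, starting with the condition $p_m$. If the current condition has a $\leq_{h^m}$-extension that, for some countable ordinal $\alpha \geq \delta_m$, forces
\begin{equation}
\label{imp}
\sigma^m(\name{g}) \in \Gamma \implies \alpha \in \name{X},
\end{equation}
then pass to such an extension, choosing both it and $\alpha$ in $M$. Otherwise do nothing. At the end, add $\xi_m$ to the domain if necessary, and call the result $p_{m+1}$. So $p_m \leq_{h^m} p_{m+1}$. \\

Let us check the hypothesis of Lemma \ref{fusion}. For $x \in [p_{m+1}]$, induction on $\xi_j$ gives $h^m_j(x) \leq h^{m+1}_j(x)$ and $\sigma^m_j(x) \subseteq \sigma^{m+1}_j(x)$. We show that $h^m_j(x) \to \infty$ for $x \in \bigcap_m [p_m \res \xi_j]$, again by induction on $\xi_j$. Let $\xi_l < \xi_j$. Each element of $x_{\xi_l}$ outside the stem belongs to $A^{p_m}_{\xi_l}(x)$ for all $m > l$. As $h^m_l(x) \to \infty$, it is recorded for all large $m$. Hence $|\sigma^m_l(x)| \to \infty$. For fixed $k$, (\ref{wait}) involves only finitely many $l$, so it holds for all large $m$, as required. \\

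Let $q$ be given by Lemma \ref{fusion}. It is a pure extension of $p$ with domain $a$. On $[q]$, the records $\sigma^m$ can be computed with $A^q_{\xi_j}$ in place of $A^{p_m}_{\xi_j}$. A $\leq_{h^m}$-extension of $q$ is a $\leq_{h^m}$-extension of every condition considered at stage $m$. So we have the following.
\begin{itemize}
\item[($\star$)] If some $u \geq_{h^m} q$ forces (\ref{imp}) for some $\alpha \in [\delta_m, \omega_1)$, then $q$ forces (\ref{imp}), with the same $\Gamma$, for some $\alpha \in [\delta_m, \delta)$.
\end{itemize}

\textbf{Step 2: The second fusion.} By the choice of $p$, there are $\alpha_\star \in [\delta, \omega_1)$ and a pure extension $r_0$ of $q$ such that $r_0 \Vdash \alpha_\star \in \name{X}$. Let $b = \dom(r_0)$ and list $b \setminus a$ as $\zeta_0, \zeta_1, \dots$. This list may be finite or empty, in which case we ignore the missing terms. Let $\eta^n$ have value $n$ at $\xi_j$ and $\zeta_j$ for $j < n$, and value $0$ elsewhere. By Lemma \ref{basic}(1), choose $r_{n+1} \geq_{\eta^n} r_n$ with domain $b$ whose $\eta^n$-leaves are homogeneous for each of the sets
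$$\{x : A^q_{\xi_j}(x)(i) \in A^{r_n}_{\xi_j}(x)\}, \qquad i + j < n.$$
Let $r$ be given by Lemma \ref{fusion}. \\

Suppose $x \in [r]$ and $i + j < n$. If $A^q_{\xi_j}(x)(i)$ belongs to $A^{r_n}_{\xi_j}(x)$, then it is among the first $n$ elements of that set, so it belongs to $A^r_{\xi_j}(x)$. The converse is clear. Hence $\rec^r_{\eta^n}(x)$ determines whether $A^q_{\xi_j}(x)(i) \in A^r_{\xi_j}(x)$. This statement depends only on $x \res \xi_j$, and each point of $[r \res \xi_j]$ extends to points of $[r]$ with arbitrary records from $\xi_j$ on. We conclude the following.
\begin{itemize}
\item[($\star\star$)] For $x \in [r]$ and $i + j < n$, the entries of $\rec^r_{\eta^n}(x)$ below $\xi_j$ determine whether $A^q_{\xi_j}(x)(i) \in A^r_{\xi_j}(x)$.
\end{itemize}

\textbf{Step 3: Removing the coordinates outside $M$.} For $x \in \Omega_a$, define an extension $\bar{x} \in \Omega_b$ of $x$ by recursion, putting
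$$\bar{x}_\zeta = s^r_\zeta(\bar{x} \res \zeta) \cup A^r_\zeta(\bar{x} \res \zeta) \quad \text{for } \zeta \in b \setminus a.$$
Then $\bar{x} \res \xi$ is a Borel function of $x \res \xi$. So there is a condition $t$ with domain $a$ given by $s^t_\xi(x) = s^r_\xi(\bar{x})$ and $A^t_\xi(x) = A^r_\xi(\bar{x})$. We have $x \in [t]$ iff $\bar{x} \in [r]$, and therefore $t$ is a pure extension of $q$. We shall show that $t$ is as required. \\

Fix $m < \omega$ and put $\Gamma = \{\sigma^m(x) : x \in [t]\}$. Let $w \geq r$ be obtained by moving the first $m$ elements of $A^r_{\zeta_j}(x)$ into the stem, for each $j < m$. If $x \in [t]$, then $\bar{x} \in [w]$. So every member of $\Gamma$ is $\sigma^m(y)$ for some $y \in [w]$. For $j < m$ and $x \in [w]$, put
$$T_j(x) = \{i < h^m_j(x) : A^q_{\xi_j}(x)(i) \in A^r_{\xi_j}(x)\}.$$
This depends only on $x \res \xi_j$. Since $r$ is a pure extension of $q$, we have $\sigma^m_j(x) \subseteq T_j(x)$.

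\begin{claim}
\label{trace}
Suppose $j < m$, $x, y \in [w]$, and $\sigma^m_l(x) = \sigma^m_l(y)$ for all $l < m$ with $\xi_l < \xi_j$. Then $T_j(x) = T_j(y)$.
\end{claim}

Proof of Claim \ref{trace}: We use induction on $\xi_j$. By the definition of $h^m$, $h^m_j(x)$ and $h^m_j(y)$ have a common value $k$. We may assume $k > 0$. Put $n = j + k \leq m$. By ($\star\star$), it is enough to show that $\rec^r_{\eta^n}(x)$ and $\rec^r_{\eta^n}(y)$ agree below $\xi_j$. At $\zeta_l$, for $l < n$, both entries equal $\{0, \dots, n-1\}$, because $x, y \in [w]$. \\

Now suppose $l < n$ and $\xi_l < \xi_j$. Put $\sigma = \sigma^m_l(x) = \sigma^m_l(y)$. By the inductive hypothesis, $T_l(x)$ and $T_l(y)$ have a common value $T$. By (\ref{wait}), $|T| \geq |\sigma| \geq n$. So the first $n$ elements of $A^r_{\xi_l}(x)$ are the elements of $A^q_{\xi_l}(x)$ in positions $T(0), \dots, T(n-1)$. It follows that the entry of $\rec^r_{\eta^n}(x)$ at $\xi_l$ is $\{i < n : T(i) \in \sigma\}$. The same holds for $y$. \qed \\

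\textbf{Step 4: Reflecting $\alpha_\star$.} Let $u = q \oplus_{h^m} w$, as in Definition \ref{amal}. So $q \leq_{h^m} u$.

\begin{claim}
\label{inside}
If $x \in [u]$ and $\sigma^m(x) \in \Gamma$, then $x \in [w]$.
\end{claim}

Proof of Claim \ref{inside}: Choose $y \in [w]$ with $\sigma^m(y) = \sigma^m(x)$. Let $\xi \in b$ and assume inductively that $x \res \xi \in [w \res \xi]$. We must show that $x_\xi \in [s^w_\xi(x), A^w_\xi(x)]$. Unless $\xi = \xi_j$ for some $j < m$, the conditions $u$ and $w$ take the same value at $x \res \xi$, and we are done. So let $\xi = \xi_j$ with $j < m$. The stems of $u$ and $w$ at $x \res \xi$ agree, and
$$x_\xi \setminus s^w_\xi(x) \subseteq A^q_\xi(x)^{<h^m_j(x)} \cup A^w_\xi(x).$$
Choose $x' \in [w]$ extending $x \res \xi$. By Claim \ref{trace},
$$\sigma^m_j(x) = \sigma^m_j(y) \subseteq T_j(y) = T_j(x').$$
Thus every element of $x_\xi \cap A^q_\xi(x)^{<h^m_j(x)}$ lies in $A^r_\xi(x) = A^w_\xi(x)$. \qed \\

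Suppose $u \in G$ and $\sigma^m(g) \in \Gamma$. By Claim \ref{inside} and Lemma \ref{generic}(1), $g \in [w]$. The conditions $u$ and $w$ have the same domain and the same stems on $[w]$, so $w \in G$ by Lemma \ref{generic}(2). As $w \geq r_0$, we get $\alpha_\star \in \name{X}[G]$. Hence $u$ forces (\ref{imp}) for $\Gamma$ and $\alpha_\star$. By ($\star$), $q$ forces (\ref{imp}) for $\Gamma$ and some $\alpha_m \in [\delta_m, \delta)$. But $t \geq q$, and $t \Vdash \sigma^m(\name{g}) \in \Gamma$ by the definition of $\Gamma$. So $t \Vdash \alpha_m \in \name{X}$. \\

The condition $t$ does not depend on $m$, so $L = \{\alpha_m : m < \omega\}$ is as required. This completes the proof of Theorem \ref{guess}. \qed \\

Proof of Theorem \ref{iter}(2) and (3): Part (2) is immediate from Theorem \ref{guess}. For (3), fix in $V$ a one-to-one sequence $\bar{\nu} = \langle \nu_\alpha : \alpha < \omega_1 \rangle$ in $I$ and bijections $e_\delta : \omega \to \delta$ for $\delta \in \Lim(\omega_1)$. In the extension put
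$$A_\delta = \{e_\delta(n) : 0 \in g_{\nu_{\delta + n}}\}$$
if this is a cofinal subset of $\delta$ of order type $\omega$, and let $A_\delta$ be any such subset otherwise. \\

Suppose $S \in V$ is stationary and $p_\star \Vdash \name{X} \in [\omega_1]^{\aleph_1}$. Take $p$ from Theorem \ref{guess}, and choose $M$ as there with $\bar{\nu} \in M$ and $\delta = M \cap \omega_1 \in S$. We get $t$ and $L$. None of the coordinates $\nu_{\delta + n}$ belongs to $M$, so none belongs to $\dom(t)$. Extend $t$ by assigning to $\nu_{\delta + n}$ the constant pair $(\{0\}, \omega \setminus \{0\})$ if $e_\delta(n) \in L$, and $(\emptyset, \omega \setminus \{0\})$ otherwise. Definition \ref{cond}(b) allows this, since these coordinates are new. The resulting condition forces $\name{A}_\delta = L \subseteq \name{X}$. \qed

\section{$\club$ and the Borel conjecture}

A set $Y \subseteq 2^\omega$ has strong measure zero iff for every $f \in \omega^\omega$ there are binary strings $\tau_n$ of length $f(n)$ such that each $y \in Y$ extends $\tau_n$ for infinitely many $n$. The Borel conjecture for $2^\omega$ is equivalent to the Borel conjecture for the real line (see \cite{BJ}). A nonprincipal ultrafilter on $\omega$ is rapid if for every increasing $f \in \omega^\omega$ it has a member $Z$ with $|Z \cap f(n)| \leq n$ for all $n$. Every Q-point is rapid. \\

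The next lemma is not new. Part (1) is Laver's argument \cite{La}, which Baumgartner \cite{Ba} adapted to Mathias forcing, and part (2) is Miller's argument \cite{Mil}. We include the proof so that it is clear that only the Laver property of the remaining iteration is used.

\begin{lem}
\label{known}
Suppose $x$ is a Mathias real over $W$ and $W' \supseteq W[x]$ has the Laver property over $W[x]$.
\begin{itemize}
\item[(1)] If $Y \subseteq 2^\omega$ is an uncountable set in $W$, then $Y$ does not have strong measure zero in $W'$.
\item[(2)] No nonprincipal ultrafilter $U$ of $W$ extends to a rapid ultrafilter in $W'$.
\end{itemize}
\end{lem}

Proof of Lemma \ref{known}: If (1) fails, the Laver property gives in $W[x]$ sets $S_n$ of at most $2^n$ strings of length $x(n)$ such that every $y \in Y$ satisfies $y \res x(n) \in S_n$ infinitely often. If (2) fails, take $Z$ in the rapid ultrafilter with $|Z \cap x(n)| \leq n$ for all $n$. The Laver property gives in $W[x]$ sets $S_n \subseteq [x(n-1), x(n))$, where $x(-1) = 0$, such that $|S_n| \leq n2^n$ and $Z \subseteq \bigcup_n S_n$. So $\bigcup_n S_n$ has infinite intersection with every member of $U$. \\

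In either case, work in $W$ and let $(s, A)$ force these properties of $\langle \name{S}_n : n < \omega \rangle$. Once $x(n)$ is known, $\name{S}_n$ has finitely many possible values. In Mathias forcing, every sentence can be decided without changing the stem \cite{Mat}. So, thinning out $A$ diagonally, we may assume that for every nonempty finite $v \subseteq A$, the condition $(s \cup v, A \setminus (\max(v) + 1))$ decides $\name{S}_n$, where $n = |s \cup v| - 1$. Call the value $S(v)$. For fixed $v$, the sizes of the sets $S(v \cup \{k\})$, for $k \in A$ above $v$, are bounded. \\

(1) By compactness and diagonalization, there are an infinite $B \subseteq A$ and finite sets $F_v \subseteq 2^\omega$, for finite $v \subseteq A$, such that every $y \notin F_v$ satisfies $y \res k \notin S(v \cup \{k\})$ for almost all $k \in B$. Choose $y \in Y \setminus \bigcup_v F_v$. Then choose an infinite $C \subseteq B$ such that $y \res k \notin S(v \cup \{k\})$ whenever $k \in C$ and $v \subseteq C \cap k$. Now $(s, C)$ forces $y \res \name{x}(n) \notin \name{S}_n$ for all $n \geq |s|$, a contradiction. \\

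(2) By the $\Delta$-system lemma and diagonalization, there is an infinite $B \subseteq A$ such that for each finite $v \subseteq A$, the sets $S(v \cup \{k\})$, for large $k \in B$, form a $\Delta$-system with some root $F_v$. If $v \neq \emptyset$, then every element of $F_v$ is at least $\max(v)$. So we can choose $N_0 \leq k_0 < N_1 \leq k_1 < \dots$, with $k_j \in B$, such that for all $v \subseteq \{k_i : i < j\}$,
$$(S(v \cup \{k_j\}) \setminus F_v) \cup F_{v \cup \{k_j\}} \subseteq [N_j, N_{j+1}).$$
Choose $e < 2$ such that $E = \bigcup_j [N_{2j+e}, N_{2j+e+1})$ is not in $U$. Then $(s, \{k_{2j+e} : j < \omega\})$ forces $\bigcup_{n \geq |s|} \name{S}_n \subseteq F_\emptyset \cup E$, a contradiction. \qed \\

Proof of Theorem \ref{main}: Let $G$ be $\PP_{\omega_2}$-generic and put $V_\beta = V[G \cap \PP_\beta]$. By Theorem \ref{iter}(1) and Lemma \ref{cc}, it remains to check (1)--(3). By Lemma \ref{factor}, for each $\beta < \omega_2$, $V[G]$ is an extension of $V_\beta$ by the forcing $\PP_{\omega_2 \setminus \beta}$ of $V_\beta$. So Theorem \ref{iter} applies over every $V_\beta$. \\

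(1) A stationary set $S \in V[G]$ belongs to some $V_\beta$ with $\beta < \omega_2$, by the chain condition, and it is stationary there. Apply Theorem \ref{iter}(3) over $V_\beta$. \\

(2) An uncountable strong measure zero set would have a subset $Y$ of size $\aleph_1$, and $Y \in V_\beta$ for some $\beta < \omega_2$. Now $V_{\beta+1} = V_\beta[g_\beta]$ is a Mathias extension of $V_\beta$, and $V[G]$ has the Laver property over $V_{\beta+1}$. This contradicts Lemma \ref{known}(1). \\

(3) Let $U \in V[G]$ be a nonprincipal ultrafilter. The forcing is $\aleph_2$-c.c., the models $V_\beta$ for $\beta < \omega_2$ satisfy CH, and by Lemma \ref{generic}(3) no new reals appear at stages of cofinality $\omega_1$. So closing off in $\omega_1$ steps gives $\beta < \omega_2$ with $U \cap V_\beta \in V_\beta$. By Lemma \ref{known}(2), $U$ is not rapid. \qed \\

The method leaves the following open.

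\begin{ques}
\mbox{}
\begin{itemize}
\item[(1)] Is $\club$ consistent with the Borel conjecture and $2^{\aleph_0} > \aleph_2$?
\item[(2)] Is $\club \wedge \mathfrak{u} < \mathfrak{g}$ consistent?
\end{itemize}
\end{ques}

\end{document}
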